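\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand\CC{\mathbb{C}}
\newcommand\Pp{\mathbb{P}}
\newcommand\Aa{\mathbb{A}}
\newcommand\Oc{\mathcal{O}}
\newcommand\Ii{\mathcal{I}}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}
\DeclareMathOperator{\Hilb}{Hilb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corintro}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[The number of linear series on a curve]{The number of linear series of given degree on a curve of large genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the classical question of how many base point free linear series $g^r_d$, birational if $r\geq 2$, a curve of genus $g$ can carry. For curves with $g\geq\gamma d^2$, where $\frac{1}{2(e+1)}<\gamma<\frac1{2e}$, we prove that the largest number of irreducible families of such series has order exactly $d^{\,2(e-r+1)}$. (For $r=1$ one excludes the curves whose pencils of degree at most $d$ are all composed with one involution.) For $4\sqrt{rg}\leq d\leq g$ we show that the logarithm of this largest number is $d^2/g$, up to logarithmic factors. We deduce polynomial bounds for the number of pencils computing the gonality and for the number of families of plane models.
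\end{abstract}

\maketitle

\section*{Introduction}

Let $C$ be a smooth, irreducible, projective complex curve of genus $g\geq2$ and let $G^r_d(C)$ be the scheme of its linear series of degree $d$ and dimension $r$. A base point free series is called \emph{simple} if it maps $C$ birationally onto its image. When $C$ is general, Brill--Noether theory describes $G^r_d(C)$ and counts its points if they are finite in number. When the Brill--Noether number is negative only special curves carry a $g^r_d$, and one may ask how many they can carry. Since the series may move, what has to be counted is the number of their families.

\begin{definition}\label{def:nu}
We denote by $B^r_d(C)\subset G^r_d(C)$ the open set of the series which are base point free and, if $r\geq 2$, simple. We write $n^r_d(C)$ for the number of its irreducible components. The curve $C$ is \emph{$d$-generated} if the field $\CC(C)$ is generated by rational functions of degree at most $d$. For a real number $g\geq 2$ we put
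$$\nu^r(d,g):=\sup\,\{\,n^r_d(C)\;:\;C \text{ is $d$-generated, of genus at least } g\,\}.$$
\end{definition}

A curve with a simple $g^r_d$ is $d$-generated, so this condition matters only for $r=1$. In that case it says that the pencils of degree at most $d$ are not all composed with the same involution, and it cannot be omitted (Remark \ref{rem:covers}).

The known general results concern curves whose genus is close to the largest possible one. Let $\pi(d,r)$, which is asymptotic to $\frac{d^2}{2(r-1)}$, be Castelnuovo's bound for the genus of a curve with a simple $g^r_d$. Accola \cite{Ac} and Ciliberto \cite{Ci} proved the following (see also \cite{RX}).

\begin{theorem}\label{thm:AC}
Let $r\geq2$ and let $\mu$ be the largest integer smaller than $\frac{d-1}{r-1}$. A curve of genus $g>\pi(d,r)-\mu+1$ carries at most one simple $g^r_d$.
\end{theorem}

\begin{remark}
For $r=1$ the corresponding fact is the Castelnuovo--Severi inequality: two independent pencils of degree $d$ force $g\leq(d-1)^2$. Accola \cite{Ac} extended it to several pencils. His bounds, like the work of Coppens \cite{Co1,Co2} on the number of pencils computing the gonality, apply when $g$ is roughly $d^2/2$ or larger. For smaller genus there are precise results on particular classes of curves, such as complete intersections in $\Pp^3$ \cite{CL} and plane curves with few nodes \cite{CK}. We know of no earlier bound, polynomial in $d$, for arbitrary curves with $g\geq\gamma d^2$ and $\gamma>0$ small.
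\end{remark}

In this paper we determine the order of growth of $\nu^r(d,\gamma d^2)$. It is a power of $d$, whose exponent jumps by two each time $\frac1{2\gamma}$ crosses an integer.

\begin{thmA}
Let $r\geq1$ and $e\geq\max\{1,r-1\}$ be integers, and let
$$\frac1{2(e+1)}<\gamma<\frac1{2e}.$$
There are positive constants $c_1,c_2$, depending only on $r$ and $\gamma$, such that for all sufficiently large $d$
$$c_1\,d^{\,2(e-r+1)}\;\leq\;\nu^r(d,\gamma d^2)\;\leq\;c_2\,d^{\,2(e-r+1)}.$$
The lower bound is attained by complete series which are isolated, reduced points of $G^r_d(C)$.
\end{thmA}

When the ratio $d^2/g$ is allowed to grow, we obtain a slightly less precise answer.

\begin{thmB}
Let $r\geq 1$ and $4\sqrt{rg}\leq d\leq g$, and put $\kappa=d^2/g$. Then
$$\frac{\kappa}{32}\,\log\frac{2g}{d}\;\leq\;\log\nu^r(d,g)\;\leq\;c\,\kappa\,(\log\kappa)^2\log d,$$
where $c$ depends only on $r$.
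\end{thmB}

The cases $r=1$ and $r=2$ give the following.

\begin{corintro}
Let $e\geq1$ be an integer and $\gamma>\frac1{2(e+1)}$. There is a constant $c$ such that, for $d$ large and every curve $C$ of genus $g\geq\gamma d^2$:
\begin{itemize}
\item[(1)] if $C$ has gonality $d$ and finitely many $g^1_d$, not all composed with the same involution, then their number is at most $c\,d^{2e}$; for $\frac14<\gamma<\frac12$ the resulting order $d^2$ is attained;
\item[(2)] the birational morphisms from $C$ onto plane curves of degree $d$ form at most $c\,d^{2e-2}$ irreducible families; in particular they form a bounded number of families if $\gamma>\frac14$.
\end{itemize}
\end{corintro}

These results are asymptotic: we do not compute $\nu^r(d,g)$ exactly. The questions that remain are listed in Remark \ref{rem:open}.

The upper bounds start from the fact that all rational functions of degree at most $d$ on $C$ are quotients of linear forms on a single projective model, whose ambient dimension is bounded in terms of $d^2/g$. If $g\geq\gamma d^2$, this model lies on a surface of bounded degree. After a bounded number of blow-ups, every series in $B^r_d(C)$ is cut out by a linear system on the surface with base scheme of length at most $e-r+1$. The exponent in Theorem A is the dimension of the Hilbert scheme of that many points.

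The first step adapts the use of maximal dissociated sets in additive combinatorics (see \cite{TV}). Comparing the growth of sums of series with Castelnuovo's bound is the method of \cite{Ac}, \cite{AH} and \cite{KV}. That a curve of large genus lies on a surface of small degree is Halphen's principle (see \cite{CCD}), and the use of the Hodge index theorem on series induced from a surface is familiar from \cite{Se}.

Section \ref{S:1} fixes the notation and Section \ref{S:2} contains the technical tools. In Section \ref{S:3} we construct the projective model and prove the upper bound of Theorem B. Section \ref{S:4} proves the upper bound of Theorem A. In Section \ref{S:5} we construct curves with many series. Section \ref{S:6} completes the proofs of the statements above.

\section{Notation and preliminaries}\label{S:1}

We work over $\CC$. Unless otherwise stated, $C$ is a smooth, irreducible, projective curve of genus $g\geq2$. The degree of a rational function on $C$ is the degree of its polar divisor. The degree of an irreducible, locally closed subset of $\Aa^N$ is the degree of its closure in $\Pp^N$. The symbol $\sim$ denotes linear equivalence.

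\begin{lemma}\label{lem:cast}
Let $M$ be a line bundle of degree $D$ on $C$ such that $|M|$ is base point free and simple. Then $D^2\geq 2g$ and $h^0(M)\leq \frac{3D^2}{2g}$.
\end{lemma}

\begin{proof}
Put $\rho=h^0(M)-1$. Since $C$ is not rational, $\rho\geq2$. Castelnuovo's bound \cite[Ch.~III, \S2]{ACGH} gives $g\leq\pi(D,\rho)\leq\frac{D^2}{2(\rho-1)}$. Both claims follow, because $\rho+1\leq3(\rho-1)$.
\end{proof}

We shall use B\'ezout's theorem in the following standard form.

\begin{lemma}\label{lem:bezout}
Let $T\subset\Aa^N$ be irreducible and locally closed, and let $X\subset\Aa^N$ be the zero set of a collection of polynomials of degree at most $\Delta$, with $\Delta\geq1$. Then $X\cap T$ has at most $\Delta^{k}\deg T$ irreducible components of codimension at most $k$ in $T$.
\end{lemma}

\begin{proof}
We may assume that $T$ is closed. We show by induction on $\dim T$ that
$$\sum_Y \Delta^{-\operatorname{codim}(Y,T)}\deg Y\leq\deg T,$$
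where $Y$ runs over the components of $X\cap T$. This is clear if $T\subset X$. Otherwise one of the polynomials cuts out on $T$ a set whose components $T_i$ have codimension one and total degree at most $\Delta\deg T$. Each $Y$ is a component of some $X\cap T_i$, so the induction hypothesis applies.
\end{proof}

\begin{remark}\label{rem:tangent}
Let $|M|$ be a complete $g^r_d$. The tangent space to $G^r_d(C)$ at $|M|$ is dual to the cokernel of the multiplication map
$$\mu_0:H^0(M)\otimes H^0(\omega_C\otimes M^{-1})\to H^0(\omega_C)$$
(see \cite[Ch.~IV, Proposition 4.1]{ACGH}). Hence $|M|$ is an isolated, reduced point of $G^r_d(C)$ when $\mu_0$ is surjective.
\end{remark}

\section{Technical tools}\label{S:2}

Fix $r\geq1$. For a vector space $W$, we denote by $\Omega\subset W^{r+1}$ the open set of linearly independent tuples $w=(w_0,\dots,w_r)$. In this section we study the base locus of such a tuple, first on a curve and then on a surface.

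Given sections of a line bundle on $C$, not all zero, we write $b(\cdot)$ for the degree of the greatest common divisor of their zero divisors. The point of the next lemma is that the degree of the equations does not involve the genus.

\begin{lemma}\label{lem:chow}
Let $M$ be as in Lemma \ref{lem:cast} and let $W=H^0(M)$. For each integer $j$, the set $\{w\in\Omega: b(w)\geq j\}$ is cut out in $\Omega$ by polynomials of degree at most $2D$.
\end{lemma}

\begin{proof}
The incidence scheme
$$I=\{(p,u,u')\in C\times W\times W\;:\;u(p)=u'(p)=0\}$$
is a vector bundle over $C$. Since $|M|$ is simple, $I$ maps properly and birationally onto a hypersurface of $W\times W$. The equation $\Phi$ of this hypersurface is the Chow form of the image of $C$, and has bidegree $(D,D)$. We claim that
\begin{equation}\label{eq:mult}
\mult_{(u,u')}\Phi=b(u,u')\qquad\text{for }(u,u')\neq(0,0).
\end{equation}

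The left-hand side is the order at $z=0$ of $\Phi(u+za,\,u'+za')$, for general $a,a'\in W$. By the projection formula, it is the length along $z=0$ of the subscheme $u+za=u'+za'=0$ of $C\times\Aa^1$. Let $p$ be a common zero of $u$ and $u'$. As $a(p)\neq0$, we can eliminate $z$ near $(p,0)$. The length at this point is then
$$\ord_p(au'-a'u)=\min\{\ord_pu,\ord_pu'\},$$
and summing over $p$ gives \eqref{eq:mult}.

Now let $w\in\Omega$. Two general elements of the span of $w$ have the same greatest common divisor as $w_0,\dots,w_r$. By \eqref{eq:mult}, we have $b(w)\geq j$ if and only if all partial derivatives of $\Phi$ of order less than $j$ vanish at $(\sum\lambda_iw_i,\sum\lambda_i'w_i)$ for every $(\lambda,\lambda')\neq(0,0)$. These are equations of degree at most $2D$ in $w$.
\end{proof}

For the rest of this section, $W$ is the space of linear forms on $\Pp^{n-1}$.

\begin{definition}
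A \emph{model} is a smooth, irreducible, projective surface $S$ with a morphism $S\to\Pp^{n-1}$ which is birational onto a non-degenerate surface. We denote by $H$ the pull-back of the hyperplane class. A set of models is \emph{bounded} if its members occur among the fibres of one family of models. By a family we mean a smooth projective morphism $\mathcal S\to Q$, with $Q$ of finite type, together with a morphism $\mathcal S\to\Pp^{n-1}$ making each fibre a model.
\end{definition}

\begin{lemma}\label{lem:bounded}
\begin{itemize}
\item[(i)] For each $\sigma$, there is a bounded set of models containing a resolution of every irreducible, non-degenerate surface of degree at most $\sigma$ in $\Pp^{n-1}$.
\item[(ii)] The models obtained from those of a bounded set by a bounded number of successive blow-ups of points form a bounded set.
\item[(iii)] For each bounded set there is a constant $c$ such that $K_S\cdot\Gamma\leq c\,H\cdot\Gamma$, for every $S$ in the set and every irreducible curve $\Gamma\subset S$ with $H\cdot\Gamma>c$.
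\end{itemize}
\end{lemma}

\begin{proof}
(i) These surfaces are parametrized by locally closed subsets of finitely many Chow varieties. Over an irreducible parameter space, a resolution of the generic member extends to a simultaneous resolution over a dense open set. We conclude by Noetherian induction.

(ii) Blow up the diagonal in the family $\mathcal S\times_Q\mathcal S\to\mathcal S$, and repeat.

(iii) We may assume $Q$ irreducible. Since $H$ is big, $c'H-K_S$ is effective on the generic fibre for some integer $c'$. By semicontinuity it is effective on every fibre. The number $c''=(c'H-K_S)\cdot H$ does not depend on the fibre. As $H$ is nef, a curve $\Gamma$ with $H\cdot\Gamma>c''$ is not a component of a divisor in $|c'H-K_S|$. Hence $(c'H-K_S)\cdot\Gamma\geq0$, and we take $c=\max\{c',c''\}$.
\end{proof}

Let $S$ be a model and $w\in\Omega$. The base ideal of the sections $w_0,\dots,w_r$ of $\Oc_S(H)$ can be written uniquely as
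$$\Oc_S(-G_w)\cdot\Ii_{Z_w},$$
with $G_w$ an effective divisor and $Z_w$ a finite scheme. We put $F_w=H-G_w$. Thus $w$ defines a linear system in $|F_w|$ without fixed components, whose base scheme is $Z_w$.

\begin{lemma}\label{lem:strata}
For each bounded set of models there is a constant $t$ with the following property. For every $S$ in the set, $\Omega$ is a union of at most $t$ irreducible, locally closed subsets $T$, each of degree at most $t$, such that:
\begin{itemize}
\item[(a)] the numerical class of $F_w$ and the length $\ell$ of $Z_w$ are constant on $T$;
\item[(b)] the map $T\to\Hilb^{\ell}(S)$, $w\mapsto Z_w$, is a morphism.
\end{itemize}
\end{lemma}

\begin{proof}
Let $\mathcal S\to Q$ be a family containing the given models. Let $P\subset Q\times\Omega$ be an integral closed subscheme. On the smooth surface lying over the generic point of $P$, the base ideal of the universal tuple factors as $\Oc(-G)\cdot\Ii_Z$, with $G$ a divisor and $Z$ finite. This factorization extends over a dense open subset of $P$, with $G$ a relative effective Cartier divisor and $Z$ finite and flat. On each fibre over this open set it is the factorization defining $G_w$ and $Z_w$.

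By Noetherian induction, $Q\times\Omega$ is a finite union of locally closed subsets carrying such $G$ and $Z$. For $q\in Q$, we take as sets $T$ the irreducible components of the fibres of these subsets over $q$. They satisfy (a) and (b). Their number and their degrees are bounded independently of $q$, since they come from finitely many families of finite type.
\end{proof}

\section{A fundamental proposition}\label{S:3}

We now show that a single linear series controls all functions of low degree.

\begin{proposition}\label{prop:model}
Let $C$ be a $d$-generated curve of genus $g\geq d^2/\kappa$. There are an integer $m\leq2\log_2(7\kappa)$ and a line bundle $L$ of degree at most $md$ such that:
\begin{itemize}
\item[(i)] $|L|$ is base point free and simple;
\item[(ii)] every rational function of degree at most $d$ on $C$ is a quotient of two sections of $L$.
\end{itemize}
\end{proposition}

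\begin{proof}
Consider sequences $f_1,\dots,f_m$ of functions of degree at most $d$ such that the $2^m$ products
$$\prod_{i\in I}f_i,\qquad I\subset\{1,\dots,m\},$$
are linearly independent over $\CC$. Let $U$ be the span of these products, and let $L$ be the line bundle associated with the sum of the polar divisors of the $f_i$. Then $U\subset H^0(L)$, so $2^m\leq md+1$. We can therefore choose a sequence with $m$ maximal.

Let $f$ be a function of degree at most $d$. The products formed from $f_1,\dots,f_m,f$ are linearly dependent. So $u=fu'$ for some $u,u'\in U$, not both zero. Necessarily $u'\neq0$, which proves (ii).

The space $U$ is the product of the base point free pencils $\langle1,f_i\rangle$, so $|L|$ is base point free. By (ii), the quotients of sections of $L$ generate $\CC(C)$. This proves (i).

Lemma \ref{lem:cast} now gives $2^m\leq h^0(L)\leq\frac32m^2\kappa$. Since $m^2\leq\frac92\,2^{m/2}$ for every positive integer $m$, we obtain $2^{m/2}\leq7\kappa$.
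\end{proof}

With $C$, $m$ and $L$ as in Proposition \ref{prop:model}, we put
$$W=H^0(L^{\otimes r}),\qquad n=\dim W,\qquad D=r\deg L.$$
By Lemma \ref{lem:cast},
\begin{equation}\label{eq:sizes}
\sqrt{2g}\leq D\leq rmd,\qquad n\leq\tfrac32r^2m^2\kappa.
\end{equation}
For $w\in\Omega\subset W^{r+1}$, let $\mathfrak g(w)$ be the series obtained from the span of $w$ by removing its base divisor. It has dimension $r$ and degree $D-b(w)$. We define
$$\Sigma^+=\{w\in\Omega:\ b(w)\geq D-d\},\qquad \Sigma^\circ=\{w\in\Omega:\ \mathfrak g(w)\in B^r_d(C)\}.$$

\begin{lemma}\label{lem:param}
The set $\Sigma^\circ$ is open in $\Sigma^+$, and $n^r_d(C)$ is at most the number of irreducible components of $\Sigma^\circ$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:chow}, the set $\Sigma=\{b(w)=D-d\}$ is open in $\Sigma^+$. We give it the reduced structure. The common zero scheme of the universal tuple in $C\times\Sigma$ is finite over $\Sigma$, with fibres of constant length. It is therefore flat, and so it is a relative Cartier divisor. Hence $w\mapsto\mathfrak g(w)$ is a morphism $\Sigma\to G^r_d(C)$, and $\Sigma^\circ$ is the inverse image of the open set $B^r_d(C)$.

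It remains to see that $\Sigma^\circ\to B^r_d(C)$ is surjective. Let $s_0,\dots,s_r$ be a basis of a series in $B^r_d(C)$. The functions $s_i/s_0$ have degree at most $d$. So $s_i/s_0=u_i/u_i'$ with $u_i,u_i'\in H^0(L)$, for $1\leq i\leq r$. Put $w_0=u_1'\cdots u_r'$ and $w_i=w_0u_i/u_i'$. These sections belong to $W$ and define the same map to $\Pp^r$ as $s_0,\dots,s_r$. Thus $\mathfrak g(w)$ is the given series.
\end{proof}

This already gives a bound valid for all $g$ and $d$.

\begin{theorem}\label{thm:general}
Let $C$ be a $d$-generated curve of genus $g\geq d^2/\kappa$, and put $\lambda=2\log_2(7\kappa)$. Then
$$n^r_d(C)\leq(2r\lambda d)^{\frac32r^2(r+1)\lambda^2\kappa}.$$
\end{theorem}

\begin{proof}
By Lemma \ref{lem:chow} and Lemma \ref{lem:bezout}, applied with $T=\Omega$, the set $\Sigma^+$ has at most $(2D)^{(r+1)n}$ components. Now use Lemma \ref{lem:param} and \eqref{eq:sizes}.
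\end{proof}

\section{The main result}\label{S:4}

Throughout this section we fix integers $r\geq1$, $e\geq0$ and a real number
$$\gamma>\frac1{2(e+1)}.$$
All constants, including those implied by $O(\cdot)$ and by the words ``$d$ large'', depend only on $r$, $e$ and $\gamma$. Let $C$ be a $d$-generated curve of genus $g\geq\gamma d^2$. We keep the notation of Section \ref{S:3}, with $\kappa=1/\gamma$. By \eqref{eq:sizes},
$$n=O(1),\qquad \sqrt{2\gamma}\,d\leq D=O(d).$$
As $n$ takes finitely many values, we may regard it as fixed. A basis of $W$ maps $C$ birationally onto a non-degenerate curve $X\subset\Pp^{n-1}$ of degree $D$.

\begin{lemma}\label{lem:halphen}
For $d$ large, $X$ lies on an irreducible surface $S_X$ which is smooth at the general point of $X$ and whose degree is at most a constant $\sigma$.
\end{lemma}

\begin{proof}
If $n=3$ we take $S_X=\Pp^2$. Otherwise, choose a basis $y_0,\dots,y_{n-1}$ of $W$ such that $y_0,y_1,y_2$ map $C$ birationally onto a plane curve of degree $D$. Put $x_i=y_i/y_0$. No non-zero polynomial in $x_1,x_2$ of degree less than $D$ vanishes on $X$.

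By Lemma \ref{lem:cast}, $h^0(L^{\otimes rs})\leq 3s^2D^2/2g$ for every $s\geq1$. Since $D^2/g=O(1)$, there is a constant $s$ for which this is less than $\binom{s+3}{3}$. For each $i\geq3$ there is then a non-zero polynomial $P_i(x_1,x_2,x_i)$ of degree at most $s$ vanishing on $X$. We may take it irreducible.

Assume $D>2s^2$. Then $P_i$ involves $x_i$. The resultant of $P_i$ and $\partial P_i/\partial x_i$ with respect to $x_i$ is a non-zero polynomial in $x_1,x_2$ of degree at most $2s^2$, so it does not vanish on $X$. Hence $\partial P_i/\partial x_i$ does not vanish on $X$ either. By the Jacobian criterion, the scheme $P_3=\dots=P_{n-1}=0$ in $\Aa^{n-1}$ is smooth of dimension two at the general point of $X$. We let $S_X$ be the closure of its component through that point. It has degree at most $s^{n-3}$.
\end{proof}

The next statement shows that, on a suitable model of $S_X$, the series we are counting have few base points.

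\begin{proposition}\label{prop:surface}
There is a bounded set of models, depending only on $r$, $e$ and $\gamma$, with the following property. For $d$ large, the morphism $C\to\Pp^{n-1}$ lifts to a morphism $\varphi:C\to S$, with $S$ in this set, such that
$$F_w^2\leq e\quad\text{and}\quad\length Z_w\leq e-r+1\qquad\text{for all }w\in\Sigma^\circ.$$
\end{proposition}

\begin{proof}
Let $\sigma$ be as in Lemma \ref{lem:halphen}. We fix a constant $\eta>0$ with
\begin{equation}\label{eq:eta}
(1+\sigma\eta)^2<2\gamma(e+1).
\end{equation}

\emph{Step 1: the surface.} Let $S_0$ be a resolution of $S_X$ in the bounded set of Lemma \ref{lem:bounded}(i). The map $S_0\to S_X$ is an isomorphism over the general point of $X$. So $X$ has a strict transform $\Gamma_0$, which is birational to $C$ and satisfies $H\cdot\Gamma_0=D$. The Hodge index theorem gives $\Gamma_0^2\leq D^2$, and Lemma \ref{lem:bounded}(iii) gives $K_{S_0}\cdot\Gamma_0\leq O(d)$. Hence $p_a(\Gamma_0)=O(d^2)$.

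As long as the strict transform of $X$ has a point of multiplicity $\mu>\eta d$, we blow up such a point. For $d$ large we have $\mu\geq2$, and the arithmetic genus drops by $\binom\mu2\geq\eta^2d^2/4$. So the process stops after $O(1)$ steps, and each $\mu$ is $O(d)$. Each step increases the intersection number of the curve with the canonical class by $\mu$.

We reach a model $S$, which lies in a bounded set by Lemma \ref{lem:bounded}(ii), and a curve $\Gamma\subset S$ with normalization $\varphi:C\to\Gamma$. By construction and by adjunction,
\begin{equation}\label{eq:Gamma}
\mult_p\Gamma\leq\eta d\ \text{ for all }p,\qquad \Gamma^2\geq2g-2-K_S\cdot\Gamma\geq2\gamma d^2-O(d).
\end{equation}

\emph{Step 2: the self-intersection.} For any $w\in\Omega$, the curve $\Gamma$ is not a component of $G_w$, since the $w_i$ are non-zero on $C$. Pulling back the base ideal to $C$, we find
\begin{equation}\label{eq:degree}
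D-b(w)=F_w\cdot\Gamma-\length\varphi^{-1}(Z_w).
\end{equation}

Now let $w\in\Sigma^\circ$, and write $F=F_w$, $Z=Z_w$. Let $F_1,F_2$ be two general members of the linear system defined by $w$ in $|F|$. They have no common component, and the scheme $F_1\cap F_2$ contains $Z$. Since $F$ and $H$ are nef and $H-F$ is effective,
\begin{equation}\label{eq:small}
\length Z\leq F^2\leq F\cdot H\leq H^2\leq\sigma.
\end{equation}
If $Z$ has length $\ell_p$ at $p$, then $\Ii_{Z,p}\supset\mathfrak m_p^{\ell_p}$. Moreover $\mathfrak m_p\Oc_C$ has colength $\mult_p\Gamma$. Therefore $\length\varphi^{-1}(Z)\leq\sigma\eta d$, and \eqref{eq:degree} gives $0\leq F\cdot\Gamma\leq(1+\sigma\eta)d$. By the Hodge index theorem, \eqref{eq:Gamma} and \eqref{eq:eta},
$$F^2\leq\frac{(F\cdot\Gamma)^2}{\Gamma^2}\leq\frac{(1+\sigma\eta)^2d^2}{2\gamma d^2-O(d)}<e+1$$
for $d$ large. So $F^2\leq e$. In view of \eqref{eq:small}, this finishes the proof when $r=1$.

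\emph{Step 3: the case $r\geq2$.} Let $\psi:S\dashrightarrow\Pp^r$ be the map defined by $w$. Since $\mathfrak g(w)$ is simple, $\psi(\Gamma)$ is a curve of degree $d$. Suppose that it is the whole image of $\psi$. Then $F_1$ contains $d$ general fibres of $\psi$. Each of them has positive degree with respect to $H$, because only finitely many curves on $S$ have degree zero. So $F\cdot H\geq d$, which contradicts \eqref{eq:small} for $d$ large.

The image of $\psi$ is thus a non-degenerate surface in $\Pp^r$, and its degree is at least $r-1$. It follows that $F_1\cap F_2$ contains at least $r-1$ points outside $Z$. Hence $\length Z\leq F^2-(r-1)\leq e-r+1$.
\end{proof}

We can now prove the upper bound in Theorem A.

\begin{theorem}\label{thm:main}
Let $r\geq1$, $e\geq r-1$ and $\gamma>\frac1{2(e+1)}$. There is a constant $c$ such that, for $d$ large, every $d$-generated curve $C$ of genus at least $\gamma d^2$ satisfies
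$$n^r_d(C)\leq c\,d^{\,2(e-r+1)}.$$
\end{theorem}

\begin{proof}
Take $\varphi:C\to S$ as in Proposition \ref{prop:surface}. Write $\Omega$ as a union of at most $t$ sets $T$ as in Lemma \ref{lem:strata}, where $t$ is a constant.

Consider one of these sets $T$ which meets $\Sigma^\circ$, with its morphism $\beta:T\to\Hilb^\ell(S)$. By Proposition \ref{prop:surface}, $\ell\leq e-r+1$. The Hilbert scheme of $\ell$ points on a smooth surface has dimension $2\ell$ (see \cite{Fo}). So every component of every fibre of $\beta$ has codimension at most $2\ell$ in $T$.

The number $F_w\cdot\Gamma$ is constant on $T$. By \eqref{eq:degree}, the function $b$ is therefore constant on the fibres of $\beta$, and $\Sigma^+\cap T$ is a union of such fibres. Given a component of $\Sigma^+\cap T$, choose a point on it which lies on no other component. A component of the fibre of $\beta$ through this point is then contained in the given component. Hence all components of $\Sigma^+\cap T$ have codimension at most $2(e-r+1)$ in $T$. By Lemmas \ref{lem:chow} and \ref{lem:bezout}, there are at most $t\,(2D)^{2(e-r+1)}$ of them.

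Finally, let $Y$ be a component of $\Sigma^\circ$. Its closure $\overline Y$ in $\Omega$ is a component of $\Sigma^+$. For some $T$, the set $Y\cap T$ is dense in $Y$. This $T$ meets $\Sigma^\circ$, and $\overline Y\cap T$ is a component of $\Sigma^+\cap T$ which determines $Y$. By Lemma \ref{lem:param},
$$n^r_d(C)\leq t^2(2D)^{2(e-r+1)},$$
and $D=O(d)$.
\end{proof}

\section{Curves with many isolated linear series}\label{S:5}

The proof above suggests where to look for extremal curves. We take nodal curves on surfaces of minimal degree and project them from their nodes. To see that the resulting series are isolated, we deduce the surjectivity of $\mu_0$ from two vanishings of Castelnuovo--Mumford type on the surface, as Flamini does in \cite[\S5]{Fl}.

\begin{proposition}\label{prop:examples}
Let $r\geq1$ and $e\geq\max\{1,r-1\}$, and put $\ell=e-r+1$. Let $a,k,j$ be integers with $a\geq2$, $k\geq2a+3$ and $0\leq j<e$, and put
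$$d=ke+j-2\ell.$$
There is a $d$-generated curve $C$ whose genus satisfies
\begin{equation}\label{eq:genus}
2g(C)-2\geq e\,(k^2-3k-2a^2),
\end{equation}
and such that $B^r_d(C)$ contains $\binom{a^2e}{\ell}$ distinct complete series which are isolated, reduced points of $G^r_d(C)$.
\end{proposition}

\begin{proof}
If $e\geq2$, let $S\subset\Pp^{e+1}$ be a smooth rational normal scroll of degree $e$, with hyperplane class $H$ and ruling $R$. If $e=1$, let $S=\Pp^2$ and $R=0$; in this case $j=0$.

\emph{Step 1: the nodes.} Call a set of $e$ distinct points of $S$ \emph{good} if it spans a $\Pp^{e-1}$ whose intersection with $S$ is finite. This intersection then has length $e$, so it coincides with the set as a scheme. Being good is an open condition, and a general linear section of $S$ of codimension two is good.

Let $\mathcal U$ be the variety of pairs $(A,A')$ of curves in $|aH|$, with $A$ smooth and $A'$ transverse to $A$. Let $\mathcal U_e\to\mathcal U$ be the finite \'etale cover parametrizing ordered $e$-tuples of distinct points of $A\cap A'$. The monodromy on a general hyperplane section of an irreducible curve is the full symmetric group \cite[Ch.~III, \S1]{ACGH}. Applying this to $A$, we see that $\mathcal U_e$ is irreducible.

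If $Z$ is good, then $\Ii_Z(aH)$ is globally generated. By Bertini's theorem, two general sections of it give a point of $\mathcal U$. So the good tuples form a dense open subset of $\mathcal U_e$. Consequently, for a general pair $(A,A')$, every subset of $e$ points of
$$N=A\cap A'$$
is good. We fix such a set $N$; it has $a^2e$ points.

\emph{Step 2: the curve and the series.} Let $\tilde S$ be the blow-up of $S$ along $N$. For $I\subset N$ let $E_I$ be the sum of the exceptional curves over $I$, and put $E=E_N$ and $M_I=H-E_I$.

Suppose $|I|\leq e$. Then $I$ is contained in a good set, so it is the scheme-theoretic intersection of $S$ with its span. Hence $M_I$ is globally generated, and
$$h^0(M_I)=e+2-|I|,\qquad M_I^2=e-|I|.$$
If $|I|<e$, then $|M_I|$ maps $\tilde S$ onto a non-degenerate surface in $\Pp^{e+1-|I|}$. This surface has degree at least $e-|I|=M_I^2$, so the map is birational.

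The divisor $aH-E$ is globally generated and $(a+1)H-E$ is very ample. So $kH+jR-2E$ is very ample. Let $C$ be a general member of this linear system. It is smooth and irreducible, and each of the finitely many birational maps above is birational on $C$. Adjunction gives
$$2g(C)-2=k^2e-k(e+2)+2j(k-1)-2a^2e,$$
which implies \eqref{eq:genus}.

For $|I|=\ell$ we have $M_I\cdot C=d$ and $h^0(M_I)=r+1$. Since $(M_I-C)\cdot H<0$, no non-zero section of $M_I$ vanishes on $C$. Thus $|M_I|$ cuts out a series $\mathfrak g_I\in B^r_d(C)$.

If $r\geq2$, it follows that $C$ is $d$-generated. If $r=1$, choose $I,J\subset N$ with $|I|=|J|=e$ and $|I\cap J|=e-1$. On the birational plane model of $C$ given by $|M_{I\cap J}|$, the pencils $\mathfrak g_I$ and $\mathfrak g_J$ are the projections from two distinct points. So they generate $\CC(C)$, and $C$ is again $d$-generated.

\emph{Step 3: the series are complete and distinct.} Let $|I|=|J|=\ell$. The divisor $aH-E+E_I$ has degree zero on the components of $E_I$. It has non-negative degree on all other irreducible curves, because $aH-E$ is nef. Therefore
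\begin{equation}\label{eq:nef}
C-2M_I\sim2(aH-E+E_I)+(k-2a-2)H+jR
\end{equation}
is nef and big. So are $C-M_I$ and $C-M_I+M_J$. By the Kawamata--Viehweg vanishing theorem,
$$H^1(\tilde S,M_I-C)=H^1(\tilde S,M_I-M_J-C)=0.$$
The first vanishing shows that $\mathfrak g_I$ is complete. The second shows that every section of $\Oc_C(M_I-M_J)$ extends to a section of $\Oc_{\tilde S}(E_J-E_I)$. For $I\neq J$ the latter sheaf has no non-zero sections, so $\mathfrak g_I\neq\mathfrak g_J$.

\emph{Step 4: the series are isolated.} Put $M=M_I$, $V=H^0(\tilde S,M)$ and $P=K_{\tilde S}+C$. As $M$ is globally generated, the Koszul complex
$$\cdots\to\textstyle\bigwedge^3V\otimes\Oc(P-3M)\to\bigwedge^2V\otimes\Oc(P-2M)\to V\otimes\Oc(P-M)\to\Oc(P)\to0$$
is exact. We have $H^1(P-2M)=0$ by \eqref{eq:nef}. We also have $h^2(P-3M)=h^0(3M-C)=0$, since $(3M-C)\cdot H<0$. Hence $V\otimes H^0(P-M)\to H^0(P)$ is surjective.

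The restriction $H^0(P)\to H^0(\omega_C)$ is surjective as well, because $\tilde S$ is rational. It follows that the map $\mu_0$ of $\Oc_C(M)$ is surjective, and Remark \ref{rem:tangent} completes the proof.
\end{proof}

\section{Conclusion of the proofs and final remarks}\label{S:6}

\begin{proof}[Proof of Theorem A]
The upper bound is Theorem \ref{thm:main}. For the lower bound, use $\gamma<\frac1{2e}$ to choose $\theta$ with $0<\theta<\frac12$ and $\frac{1-2\theta^2}{2e}>\gamma$. Put $\ell=e-r+1$. Given $d$, write $d+2\ell=ke+j$ with $0\leq j<e$, and let $a=\lfloor\theta k\rfloor$.

For $d$ large, Proposition \ref{prop:examples} applies. Since $k=d/e+O(1)$, the curve it provides has genus at least
$$\frac{1-2\theta^2}{2e}\,d^2-O(d)\geq\gamma d^2.$$
Moreover $a^2e=\theta^2d^2/e+O(d)$, so $\binom{a^2e}{\ell}\geq c_1d^{2\ell}$ for a positive constant $c_1$.
\end{proof}

\begin{proof}[Proof of Theorem B]
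We have $16r\leq\kappa\leq d$, so the upper bound follows from Theorem \ref{thm:general}.

For the lower bound put $e=\lfloor\kappa/8\rfloor$ and $\ell=e-r+1$. Then $e\geq2r$ and $e\geq\ell\geq e/2\geq\kappa/32$. Write $d+2\ell=ke+j$ with $0\leq j<e$. Since $2\ell>j$, we get $k\geq d/e\geq8g/d\geq8$. Put $a=\lfloor k/4\rfloor$. Then $a\geq\max\{2,g/d\}$ and $k\geq2a+3$.

The curve $C$ of Proposition \ref{prop:examples} satisfies $2g(C)-2\geq ek^2/2$. Hence $g(C)\geq d^2/4e\geq g$. Finally,
$$n^r_d(C)\geq\binom{a^2e}{\ell}\geq a^{2\ell}\geq\Big(\frac{2g}{d}\Big)^{\kappa/32}.$$
\end{proof}

\begin{proof}[Proof of the Corollary]
A curve as in (1) is $d$-generated, and all its $g^1_d$ are base point free. The morphisms in (2) form a principal $\mathrm{PGL}_3$-bundle over $B^2_d(C)$. So both upper bounds follow from Theorem \ref{thm:main}.

For the last assertion of (1), take $r=e=1$ in the proof of Theorem A. The curve $C$ is then the normalization of a plane curve of degree $k=d+2$ with $\delta=a^2$ nodes. Coppens and Kato \cite{CK} proved the following: if $k\geq2a+3$ and $\delta<ak-(a+1)^2+2$, then such a normalization has no $g^1_{k-3}$, and each of its $g^1_{k-2}$ is cut out by a pencil of lines. Both inequalities hold here. Hence $C$ has gonality $d$, and its $g^1_d$ are exactly the $a^2$ projections from the nodes.
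\end{proof}

\begin{remark}\label{rem:covers}
For $r=1$ it is necessary to assume that $C$ is $d$-generated. A general curve $C_0$ of genus $2k-2$ carries exactly $\frac1k\binom{2k-2}{k-1}$ pencils of degree $k$ (see \cite[Ch.~V]{ACGH}). Let $C\to C_0$ be a double cover of sufficiently large genus. By the Castelnuovo--Severi inequality, the base point free pencils of degree $d=2k$ on $C$ are the pull-backs of those on $C_0$. So $n^1_d(C)$ is exponential in $d$, however large the genus of $C$ is.
\end{remark}

\begin{remark}\label{rem:open}
We leave three questions open.
\begin{itemize}
\item[(a)] At a threshold $\gamma=\frac1{2e}$, with $e\geq\max\{2,r\}$, our results only place the order of $\nu^r(d,\gamma d^2)$ between $d^{2(e-r)}$ and $d^{2(e-r+1)}$.
\item[(b)] We do not know which logarithmic factors in Theorem B are needed.
\item[(c)] For $e\geq2$ the pencils of Proposition \ref{prop:examples} do not compute the gonality, since the ruling of the scroll has smaller degree on $C$. So for $\gamma\leq\frac14$ the exponent in part (1) of the Corollary may not be optimal.
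\end{itemize}
\end{remark}

\end{document}
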